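\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mbox{\sc opt}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dist}{\mathrm{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Dominating Set in Disk Graphs\\
without Separators or Quasi-Uniform Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gibson and Pirwani showed that minimum dominating set in disk graphs has a
PTAS, and that its weighted version has a randomized
$2^{O(\log^* n)}$-approximation. We give short proofs of both theorems. The
proof of the PTAS uses no separator theorem and no general position
assumption; it rests on the triangle inequality and Euler's formula. In the
weighted case we replace quasi-uniform sampling by independent sampling, and
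repair each poorly covered disk with its cheapest neighbor. This yields the
constant factor known from later work.
\end{abstract}

\section{Introduction}
Let $\D$ be a set of $n$ closed disks in the plane, where disk $u$ has center
$c_u$ and radius $r_u$. The \emph{disk graph} of $\D$ joins two disks when they
meet. A subset of $\D$ is \emph{dominating} if every disk of $\D$ meets one of
its members. We seek a dominating set of least size or of least weight.

In general graphs a logarithmic factor is the best one can expect \cite{Feige},
whereas unit disk graphs have long been known to admit a polynomial-time
approximation scheme (PTAS) \cite{Hunt}. Gibson and Pirwani \cite{GP} obtained a
PTAS for arbitrary radii by the local search method of Chan and Har-Peled
\cite{CH} and Mustafa and Ray \cite{MR}. They relate a local optimum to a global
one through the dual of an additively weighted Voronoi diagram, and then apply
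Frederickson's refinement \cite{Fred} of the planar separator theorem. The method
has since been extended to non-piercing regions \cite{RR} and to balls in
minor-free graphs \cite{FL,BC}. Every proof we know of the PTAS goes through a
separator theorem.

For weighted disks, \cite{GP} obtains the factor $2^{O(\log^* n)}$ from
Varadarajan's quasi-uniform sampling \cite{Var}. Chan, Grant, K\"onemann and
Sharpe \cite{CGKS} sharpened this technique so that it gives a constant factor,
even for pseudo-disks \cite{ADEP}. Each round of it builds an elimination order
from the cells of the instance and uses the order to force some disks into the
solution.

\paragraph{Results:}
We prove both theorems of \cite{GP} without these two tools.

In the unweighted case, we turn each disk of the optimal solution into a path
through its neighbors in the local solution. What remains is to cut a planar
graph of bounded degree into bounded pieces, and a few lines of merging do this.
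The resulting proof of Theorem~\ref{thm:ptas} quotes only basic facts about
planar graphs. Its bound on the exchange size is large, which is immaterial for
the theorem. An optional paragraph in Section~\ref{sec:end} recovers the running
time $n^{O(1/\eps^2)}$ from the Lipton--Tarjan theorem.

In the weighted case, we sample independently and buy the cheapest member of
each neighborhood that the sample covers badly. One integral over weight
thresholds, \eqref{eq:threshold} below, bounds the cost and takes the place of
the elimination order.

We have not seen these two analyses elsewhere, but their ingredients are
borrowed. Lemma~\ref{lem:support} is the construction of Browne and Chang
\cite{BC}, with pendant edges and contracted Voronoi cells (see also \cite{FL}).
We apply it to an arrangement of segments, a way of passing from disks to planar
graphs used by Marx and Pilipczuk \cite{MP}. Lemma~\ref{lem:cluster} is the star
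contraction of Czygrinow, Ha\'n\'ckowiak and Wawrzyniak \cite{CHW}, in the
coin-tossing form used in property testing \cite{LR}. Lemma~\ref{lem:count} is a
bound of \cite{ADEP}; its proof condenses theirs, which builds on \cite{BPR,CS}.
Rounding by repeated, slightly biased halving comes from \cite{CGKS}. All three
lemmas are proved in full here.

We use these facts about planar graphs. Contracting an edge preserves planarity.
By Euler's formula, a simple planar graph on $m$ vertices has at most $3m$ edges,
and its vertices can be ordered so that each has at most five later neighbors.
Section~\ref{sec:unweighted} treats the unweighted problem and
Section~\ref{sec:weighted} the weighted one.

\section{The Unweighted Case: Local Search without Separators}
\label{sec:unweighted}

\subsection{The Algorithm}

\paragraph{Local Search.}
Fix an integer $b$, to be chosen in terms of $\eps$, and start with $B=\D$. As
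long as there are $X\subseteq B$ and $Y\subseteq\D$ such that $|Y|<|X|\le b$ and
$(B\setminus X)\cup Y$ is dominating, replace $B$ by that set. Then return $B$.

\paragraph{Running Time.}
Each exchange shrinks $B$ and is found by exhaustive search, so the total time is
$n^{O(b)}$.

\subsection{Approximation Ratio}

\begin{theorem}\label{thm:ptas}
For every $\eps>0$ there is a $b$ for which local search returns a dominating set
of size at most $(1+\eps)\opt$ in every disk graph. Hence minimum dominating set
in disk graphs has a PTAS.
\end{theorem}

Let $S$ be a finite multiset of disks from $\D$; copies of a disk count as
different members. The \emph{trace} $S[u]$ of a disk $u\in\D$ is the set of
members of $S$ that meet $u$. All the geometry in this paper is in the next lemma.

\begin{lemma}[Locality Condition]\label{lem:support}
There is a simple planar graph $P(S)$ with vertex set $S$ in which every nonempty
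trace $S[u]$ induces a connected subgraph.
\end{lemma}

\subsection{Proving the Locality Condition}

\paragraph{A Planar Metric.}
We may assume $S\neq\emptyset$. Draw all centers of $\D$ and all segments between
them. Their union is a connected plane graph, whose vertices are the centers and
the points where two non-parallel segments meet. Give each edge its Euclidean
length, so that the graph distance between two centers is their Euclidean
distance. Fix $M$ larger than every radius. For each $s\in S$, attach a new leaf,
also called $s$, to $c_s$ by an edge of length $M-r_s$. The graph stays planar,
and its distances satisfy $\dist(c_u,s)=\|c_u-c_s\|+M-r_s$. Hence
\begin{equation}\label{eq:ball}
  s\in S[u] \iff \dist(c_u,s)\le M+r_u .
\end{equation}

\paragraph{The Graph.}
Let each vertex outside $S$ point to the next vertex on a shortest path from it
to the set $S$. Lengths are positive, so the pointers form a spanning forest
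whose roots are the members of $S$. The root $\rho(x)$ of the tree containing $x$
is a member of $S$ nearest to $x$. Contract each tree to its root and discard
loops and parallel edges. This gives a planar graph $P(S)$.

Let $s\in S[u]$, and let $x$ be a vertex on a shortest path from $c_u$ to $s$.
Then
\[
  \dist(c_u,\rho(x))\le \dist(c_u,x)+\dist(x,\rho(x))
  \le \dist(c_u,x)+\dist(x,s)=\dist(c_u,s),
\]
so $\rho(x)\in S[u]$ by \eqref{eq:ball}. The path therefore contracts to a walk
inside $S[u]$ from $\rho(c_u)$ to $s$. As $\rho(c_u)$ does not depend on $s$,
this proves Lemma~\ref{lem:support}. \qed

\subsection{Proof of Theorem~\ref{thm:ptas}}\label{sec:proof}

When the vertices of a graph are partitioned into clusters, call an edge
\emph{cut} if its ends lie in different clusters.

\begin{lemma}\label{lem:cluster}
For every integer $\Delta\ge2$ there is a $b$ such that every planar multigraph
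of maximum degree at most $\Delta$ has a partition into clusters of at most $b$
vertices that cuts at most a $1/\Delta$ fraction of the edges.
\end{lemma}

\begin{proof}
Start from single vertices and merge in rounds, keeping the clusters connected.
Contracting the clusters gives a planar graph, so at the start of a round we can
order them so that each is adjacent to at most five later ones. Each cluster
tosses a fair coin and picks one of its later neighbors, if it has any, uniformly
at random. A cluster with tails whose pick has heads joins its pick. Each cut
edge stops being cut with probability at least
$\frac15\cdot\frac14=\frac1{20}$. Fix an outcome in which at least $1/20$ of the
cut edges do so.

A cluster of at most $t$ vertices has at most $\Delta t$ neighbors, so a round
raises the largest cluster size from $t$ to at most $t+\Delta t^2\le2\Delta t^2$.
After $j=\lceil20\ln\Delta\rceil$ rounds, the fraction of cut edges is at most
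$(19/20)^j\le1/\Delta$, and each cluster has at most $b=(2\Delta)^{2^j-1}$
vertices.
\end{proof}

Put $\Delta=\lceil18(1+1/\eps)\rceil$ and run local search with the $b$ of
Lemma~\ref{lem:cluster}. Color its output $B$ blue and an optimal solution $R$
red. Let $S$ be their disjoint union, so a disk lying in both appears twice. Keep
only the red--blue edges of $P(S)$; there are at most $3|S|\le6|B|$ of them. For
$X\subseteq B$, let $N(X)$ be the set of red neighbors of $X$.

Every trace $S[u]$ contains both colors and is connected in $P(S)$, so it
contains a red--blue edge. If the blue end of this edge is in $X$, its red end is
in $N(X)$. Thus $(B\setminus X)\cup N(X)$ is dominating. Since the search has
stopped,
\begin{equation}\label{eq:hall}
  |X|\le|N(X)| \qquad\text{for all $X\subseteq B$ with $|X|\le b$.}
\end{equation}

Delete the set $Z$ of blue vertices of degree greater than $\Delta/2$; note that
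$|Z|\le12|B|/\Delta$. Fix a plane drawing of what remains. Replace each red
vertex $r$ in turn by a path $v_1v_2\cdots v_d$ through its neighbors, taken in
their cyclic order around $r$. Drawing the new edge $v_iv_{i+1}$ alongside
$v_i\,r\,v_{i+1}$ creates no crossing. We obtain a planar multigraph on
$B\setminus Z$ with maximum degree at most $\Delta$ and at most $6|B|$ edges.

Lemma~\ref{lem:cluster} splits it into clusters $X_1,X_2,\dots$ of size at most
$b$, with at most $6|B|/\Delta$ cut edges. A path with $k$ cut edges visits at
most $k+1$ clusters, so its red vertex lies in at most $k+1$ of the sets
$N(X_i)$. Together with \eqref{eq:hall}, this gives
\[
  |B| = |Z|+\sum_i|X_i| \le |Z|+\sum_i|N(X_i)|
  \le \frac{12|B|}{\Delta}+|R|+\frac{6|B|}{\Delta}
  \le |R|+\frac{\eps}{1+\eps}\,|B| .
\]
Hence $|B|\le(1+\eps)|R|$. \qed

\section{The Weighted Case: Sample and Repair}
\label{sec:weighted}

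Now each disk $u$ has a rational weight $w_u\ge0$, which its copies inherit.
Write $w(S)$ for the total weight of a multiset $S$.

\begin{theorem}\label{thm:weighted}
There is a randomized polynomial-time algorithm that finds a dominating set of a
weighted disk graph whose weight is $O(\opt)$ with high probability. In
particular, it achieves the factor $2^{O(\log^*n)}$.
\end{theorem}

The algorithm turns an LP solution into a multiset that meets every disk at least
$n$ times. It then roughly halves the multiset again and again, buying a neighbor
for each disk whose coverage falls too fast. To bound the cost we first count
traces. A family $\F$ \emph{shatters} a set $Y$ if every subset of $Y$ equals
$F\cap Y$ for some $F\in\F$. We use the Sauer--Shelah lemma in Pajor's form
\cite{Pajor}: a family $\F$ of subsets of a finite set shatters at least $|\F|$
sets.

\begin{lemma}\label{lem:count}
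There is a constant $c$ such that, for every $k\ge1$, every multiset $S$ has at
most $ck^3|S|$ distinct traces of size $k$.
\end{lemma}

\begin{proof}
Assume $S\ne\emptyset$, and let $\F$ be the family of these traces. Let
$Y\neq\emptyset$ be shattered by $\F$. For each pair in $Y$, fix a trace in $\F$
that meets $Y$ in exactly that pair. Let $W$ be the union of these traces, minus
$Y$. If $Y\subseteq T\subseteq S\setminus W$, then every pair in $Y$ is a trace
of $T$, so $Y$ is a clique of $P(T)$ by Lemma~\ref{lem:support}. Taking $T=Y$
shows that $|Y|\le4$, and so $|W|\le6k$.

Now put each member of $S$ in $T$ independently with probability $q=1/(12k)$.
Then $Y$ is a clique of $P(T)$ with probability at least $q^4(1-6kq)=q^4/2$. On
the other hand, $P(T)$ has at most $2^5|T|$ nonempty cliques, since each consists
of a vertex and some of its at most five later neighbors. Taking expectations,
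there are at most $32q|S|/(q^4/2)$ sets $Y$. Hence $|\F|\le1+64(12k)^3|S|$.
\end{proof}

One round of the algorithm takes a multiset $S$ and an integer $L\ge1$. It forms
$S'$ by keeping each member of $S$ independently with probability
$p=\frac12(1+L^{-1/3})$. A trace $F$ of $S$ \emph{fails} if $|F|\ge L$ and
$|F\cap S'|<L/2$. The round buys one cheapest member of each distinct failed
trace.

\begin{theorem}\label{thm:round}
The expected weight bought in a round is at most $c'\,w(S)/L^2$, where $c'$ is an
absolute constant.
\end{theorem}

\begin{proof}
Let $\F_k$ be the family of traces of $S$ of size $k$, and let $S_{>t}$ consist
of the members of $S$ heavier than $t$. A trace of $S$ that lies inside $S_{>t}$
is also a trace of $S_{>t}$. So Lemma~\ref{lem:count}, applied to $S_{>t}$, gives
\begin{equation}\label{eq:threshold}
  \sum_{F\in\F_k}\min_{s\in F}w_s
  =\int_0^\infty\bigl|\{F\in\F_k: F\subseteq S_{>t}\}\bigr|\,dt
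  \le\int_0^\infty ck^3|S_{>t}|\,dt = ck^3\,w(S).
\end{equation}
Hoeffding's inequality \cite{Hoeffding} states that
$\Pr[\mathrm{Bin}(k,p)\le(p-\delta)k]\le e^{-2\delta^2k}$ for $\delta>0$. With
$\delta=\frac12L^{-1/3}$, it shows that a trace of size $k\ge L$ fails with
probability at most $e^{-kL^{-2/3}/2}\le e^{-k^{1/3}/2}$. The expected weight
bought is therefore at most
\[
  \sum_{k\ge L}ck^3e^{-k^{1/3}/2}\,w(S)
  \le\frac{w(S)}{L^2}\sum_{k\ge1}ck^5e^{-k^{1/3}/2},
\]
and the last series converges.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weighted}}

Let $x\in[0,1]^{\D}$ minimize $\sum_v w_vx_v$ subject to
$\sum_{v\in\D[u]}x_v\ge1$ for all $u\in\D$. The minimum $\lambda$ is at most
$\opt$. Put $h=\lceil\log_2n\rceil$, and let $S_h$ contain
$\lfloor2^{h+1}x_v\rfloor$ copies of each disk $v$. Then
$w(S_h)\le2^{h+1}\lambda$, and $|S_h[u]|\ge2^{h+1}-n\ge2^h$ for every $u$.

For $i=h,\dots,1$, run a round on $S_i$ with $L=2^i$, and call its sample
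$S_{i-1}$. Return the disks of $S_0$ together with all disks bought. This set is
dominating. Indeed, if the trace of $u$ ever fails, a disk meeting $u$ is bought.
Otherwise $|S_i[u]|\ge2^i$ for all $i$ by induction, so $S_0[u]\neq\emptyset$.

The product $K=\prod_{j\ge1}(1+2^{-j/3})$ is finite, and
$\E[w(S_i)]\le2^{i+1}K\lambda$. By Theorem~\ref{thm:round}, applied conditionally
on each $S_i$, the output has expected weight at most
\[
  2K\lambda+\sum_{i\ge1}c'\,4^{-i}\,2^{i+1}K\lambda = 2K(1+c')\lambda .
\]
By Markov's inequality, a run exceeds twice this bound with probability at most
$1/2$. For any fixed $a>0$, the best of $\lceil a\log_2n\rceil+1$ independent
runs exceeds it with probability at most $n^{-a}$. \qed

\paragraph{Running Time.}
We solve one linear program. Each run then has $O(\log n)$ rounds, and each round
inspects at most $n$ traces of a multiset of size $O(n^2)$. To sample with fair
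coins, use $p=\frac12(1+2^{-\lfloor i/3\rfloor})$ in round $i$. Failures only
become less likely, and $K$ stays finite.

\section{Concluding Remarks and Open Questions}
\label{sec:end}

Lemma~\ref{lem:cluster} gives an exchange size $b$ that is exponential in a power
of $1/\eps$. The value $b=O(1/\eps^2)$ of \cite{GP}, and with it the running time
$n^{O(1/\eps^2)}$, follows from \eqref{eq:hall} if one admits the theorem of
Lipton and Tarjan \cite{LT}. It says that a planar graph with $m$ vertices and
nonnegative vertex costs has a set $W$ of at most $\sqrt{8m}$ vertices whose
removal leaves two parts, with no edge between them, each carrying at most $2/3$
of the total cost.

In the notation of Section~\ref{sec:proof}, let $g(t)$ be the least $g\ge0$ such
that $|N(X)|\ge(1-g)|X|$ for all $X\subseteq B$ with $|X|\le t$. By
\eqref{eq:hall}, which holds for any exchange size, $g(b)=0$. Suppose that
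$t<|X|\le3t/2$ and $|N(X)|<|X|$. Separate the red--blue graph on $X\cup N(X)$,
with cost $1$ on $X$ and $0$ on $N(X)$. Then
$|W|\le4\sqrt{|X|}\le4|X|/\sqrt t$. Also, $X\setminus W$ splits into two sets of
size at most $t$ whose common neighbors lie in $W$. Thus
\[
  |N(X)|\ge(1-g(t))\,|X\setminus W|-|W\cap N(X)|\ge(1-g(t))\,|X|-|W| ,
\]
and so $g(3t/2)\le g(t)+4/\sqrt t$. Summing over $t=(3/2)^ib$, $i\ge0$, gives
$g\le22/\sqrt b$ everywhere. Hence $|R|\ge(1-22/\sqrt b)|B|$, and
$b=\lceil484(1+1/\eps)^2\rceil$ suffices.

Can an argument as short as that of Lemma~\ref{lem:cluster} make $b$ polynomial
in $1/\eps$? We also do not know whether the weighted problem has a PTAS.

\end{document}
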